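\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\begin{document}

\title[Local well-posedness of the KP-I equation]{An elementary proof of low regularity well-posedness for the KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the KP-I equation on $\R^2$ is locally well-posed in $H^{s,0}$ for $s>1/2$, a theorem of Guo and of Kinoshita, Sanwal and Schippa. In place of short-time Bourgain spaces we use one trilinear inequality at fixed time and one integration by parts.
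\end{abstract}

\maketitle

\section{Introduction}

This note concerns the KP-I initial value problem
\begin{equation}\label{eq:kpI}
\begin{cases}
\partial_tu+\partial_x^3u-\partial_x^{-1}\partial_y^2u+\partial_x(u^2)/2=0,\\
u(x,y,0)=\phi(x,y),
\end{cases}
\end{equation}
for a real-valued function $u$ of $(x,y)\in\R^2$ and $t\in\R$. The equation describes long, nearly one-dimensional waves under strong surface tension. It has the scaling symmetry
\begin{equation}\label{eq:scaling}
u(x,y,t)\to u_\lambda(x,y,t)=\lambda^2u(\lambda x,\lambda^2y,\lambda^3t),\qquad\lambda>0,
\end{equation}
and it formally conserves the mass $\int u^2$ and the energy $\int\frac12u_x^2+\frac12(\partial_x^{-1}u_y)^2-\frac16u^3$. Neither the energy nor complete integrability is used below.

Molinet, Saut and Tzvetkov \cite{MST1} showed that \eqref{eq:kpI} cannot be solved by Picard iteration in Sobolev spaces. In \cite{MST2} they proved local well-posedness for $s>3/2$ in the space $H^{s,0}$ with norm
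\[
\norm{\phi}_{H^{s,0}}=\norm{\jb{D_x}^s\phi}_{L^2(\R^2)},\qquad D_x=-i\partial_x,\qquad \jb{\xi}=\max(1,|\xi|).
\]
Ionescu, Kenig and Tataru \cite{IKT} introduced short-time $X^{s,b}$ spaces to solve the problem globally in the energy space. Their method was extended to $H^{s,0}$ with $s\geq1$ by Guo, Peng and Wang \cite{GPW}, and with $s>1/2$ by Guo \cite{Guo} and, independently, by Kinoshita, Sanwal and Schippa \cite{KSS}. Guo and Molinet \cite{GMo} found a simpler argument for $s>3/4$, which also gives unconditional uniqueness. It is the closest in spirit to ours, since it works with energy and Strichartz norms, although it passes through Bourgain spaces on short intervals to apply the trilinear estimate of \cite{IKT}.

Our aim is to cover the whole range $s>1/2$ by elementary means. We prove \cite[Theorem 1.1]{Guo} in the following form, where $H^{\infty,0}=\bigcap_\sigma H^{\sigma,0}$.

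\begin{theorem}\label{thmmain}
Let $s>1/2$ and $r>0$, and let $B_r$ be the set of real $\phi$ with $\norm{\phi}_{H^{s,0}}\leq r$. There is $T=T(s,r)>0$ with the following properties.

(a) For each $\phi\in B_r\cap H^{\infty,0}$, problem \eqref{eq:kpI} has exactly one solution $u=S_T(\phi)$ in $C([-T,T]:H^{\infty,0})$. For every $\sigma\geq s$ it satisfies
\begin{equation}\label{eq:persist}
\sup_{|t|\leq T}\norm{u(t)}_{H^{\sigma,0}}\leq C(s,r,\sigma)\norm{\phi}_{H^{\sigma,0}}.
\end{equation}

(b) The map $S_T$ has a unique continuous extension $B_r\to C([-T,T]:H^{s,0})$.
\end{theorem}

The proof is an energy argument with three ingredients. The first is a trilinear inequality for functions of $(x,y)$ alone (Proposition \ref{prop:trilinear}). Three frequencies with sum zero are, generically, the sides of a triangle inscribed in a parabola $\mu=\rho\xi^2$. With $\rho$ and the vertices as coordinates, the inequality reduces to Cauchy--Schwarz. The second is an integration by parts in time, in which we divide by $\nu+i\Omega$, where $\Omega$ is the resonance function and $\nu$ is the largest $x$-frequency. The nonlinearity enters the resulting formula only once, so control of $u$ in $L^2_tL^\infty_{xy}$ is enough. A Strichartz estimate provides this control when $s>1/2$. The third is a time average, which lets us apply the same formula to differences of solutions in $H^{-1/2,0}$.

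We therefore need no Bourgain spaces, no bilinear estimates in them, and no nonlinear Loomis--Whitney inequality. A single estimate for differences gives existence, uniqueness and continuity, so no earlier well-posedness theorem is used either. Beyond basic Fourier analysis, the proof quotes only van der Corput's lemma.

Many of the tools have precedents. Lemma \ref{lem:dyadic} is a fixed-time counterpart of the convolution estimates in \cite{IKT,GPW}, and the threshold $NK^2$ in its proof is taken from \cite{Guo}. For exact resonances ($\rho^2=3$) the parametrization by a parabola is classical; see Zakharov and Schulman \cite{ZS}. Integration by parts in time is the normal form method \cite{Shatah,BIT}, which was combined with estimates on sublevel sets of $\Omega$ in \cite{KOY}; see also \cite{COS}. The linear estimates are known \cite{Saut,KT,MST2,GMo}, and we include their proofs. Differences or linearized flows were estimated at regularity $-1/2$ in \cite{IT,KSS}, and splitting a solution into parts of different time regularity is in the spirit of \cite{MV}. The use of frequency weights to prove continuity comes from \cite{KT,Tao}.

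\medskip

\noindent{\bf Notations.} We fix $s>1/2$ and $\delta\in(0,1/2]$ with $s\geq\frac12+2\delta$. Constants may depend on $s$ and $\delta$.

$\bullet$ $\wh f(\zeta)$, $\zeta=(\xi,\mu)$, is the Fourier transform in $(x,y)$. We write $L^p_TX=L^p([0,T]:X)$.

$\bullet$ $K,M,N,n$ range over $\{1,2,4,\dots\}$. Fix a smooth even $\eta_0:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_{\leq N}=\eta_0(D_x/N)$, $P_{\leq1/2}=0$ and $P_N=P_{\leq N}-P_{\leq N/2}$. The sharp projection onto $|\xi|\leq N$ is denoted by $\Pi_N$.

$\bullet$ $\omega(\zeta)=\xi^3+\mu^2/\xi$, $W(t)$ is the multiplier with symbol $e^{it\omega}$, and $\cL=\partial_t+\partial_x^3-\partial_x^{-1}\partial_y^2$. The equation $\cL u=F$ is understood as
\[
\wh u(t)=e^{it\omega}\wh u(0)+\int_0^te^{i(t-t')\omega}\wh F(t')\,dt'.
\]
This gives a meaning to \eqref{eq:kpI} for any $u\in C([0,T]:L^2)$, since $\wh{u^2}$ is then bounded.

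$\bullet$ For $T\in(0,1]$, $Z^s(T)$ is the space of $u\in C([0,T]:H^{s,0})$ with
\[
\norm{u}_{Z^s(T)}=\norm{u}_{L^\infty_TH^{s,0}}+\norm{\cL u}_{L^2_TH^{s-1,0}}<\infty.
\]

$\bullet$ For $\sigma\geq s$, $\cW_\sigma$ is the set of even, locally Lipschitz functions $m:\R\to[1,\infty)$ with $m=1$ on $[-1,1]$ and $s\leq\xi m'(\xi)/m(\xi)\leq\sigma$ for a.e.\ $\xi>1$. It contains $\jb\xi^\tau$ for $s\leq\tau\leq\sigma$. We put $\norm{f}_{H_m}=\norm{m(D_x)f}_{L^2}$.

\section{Trilinear estimates}

Let $\Gamma=\{(\zeta_1,\zeta_2,\zeta_3)\in(\R^2)^3:\zeta_1+\zeta_2+\zeta_3=0\}$, with the measure $d\zeta_1d\zeta_2$, which is invariant under permutations. On $\Gamma$ we set
\[
\Omega=\omega(\zeta_1)+\omega(\zeta_2)+\omega(\zeta_3),\qquad
\nu=\max_j\jb{\xi_j},\qquad \kappa=\min_j\jb{\xi_j}.
\]
For a function $p$ on $\Gamma$ let
\[
J_p(f_1,f_2,f_3)=\int_\Gamma|p|\,\frac{\nu}{\nu+|\Omega|}\,\big|\wh{f_1}(\zeta_1)\wh{f_2}(\zeta_2)\wh{f_3}(\zeta_3)\big|.
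\]
This section is devoted to the following bound, which gains almost half a derivative at the lowest frequency.

\begin{proposition}\label{prop:trilinear}
If $|p|\leq\kappa^{1/2-\delta}$, then $J_p(f_1,f_2,f_3)\les\norm{f_1}_{L^2}\norm{f_2}_{L^2}\norm{f_3}_{L^2}$.
\end{proposition}

We deduce it from a dyadic version. For $K\leq N$, let $\Gamma_{N,K}$ be the part of $\Gamma$ where
\[
|\xi_1|\geq|\xi_2|\geq|\xi_3|>0,\qquad N\leq\jb{\xi_1}<2N,\qquad K\leq\jb{\xi_3}<2K.
\]
On this set $|\xi_2|\geq|\xi_1|/2$.

\begin{lemma}[Dyadic trilinear estimate]\label{lem:dyadic}
For nonnegative $g_1,g_2,g_3\in L^2(\R^2)$,
\[
\int_{\Gamma_{N,K}}\frac{\nu}{\nu+|\Omega|}\,g_1(\zeta_1)g_2(\zeta_2)g_3(\zeta_3)\les K^{-1/2}\log(2K)\prod_{j=1}^3\norm{g_j}_{L^2}.
\]
\end{lemma}

\begin{proof}
Normalize $\norm{g_j}_{L^2}=1$ and put
\[
L=NK^2,\qquad \Xi=|\xi_1\xi_2\xi_3|,\qquad \rho=\frac1{\xi_3}\Big(\frac{\mu_2}{\xi_2}-\frac{\mu_1}{\xi_1}\Big).
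\]
On $\Gamma$ we have $\sum\xi_j^3=3\xi_1\xi_2\xi_3$ and $\sum\mu_j^2/\xi_j=-(\xi_1\mu_2-\xi_2\mu_1)^2/(\xi_1\xi_2\xi_3)$. Hence
\begin{equation}\label{eq:res}
|\Omega|=\Xi\,|3-\rho^2|,\qquad d\zeta_1d\zeta_2=|\xi_2\xi_3|\,d\zeta_1d\xi_2d\rho.
\end{equation}

\emph{Region 1: $K=1$ or $|\Omega|\geq L/2$.} Here $\nu/(\nu+|\Omega|)\les N/(L+|\Omega|)$. Fix $\zeta_1$. Since $|3-\rho^2|\geq\big||\rho|-\sqrt3\big|$, we have for each $\xi_2$
\[
\int_\R\frac{d\mu_2}{(L+|\Omega|)^2}=\int_\R\frac{|\xi_2\xi_3|\,d\rho}{(L+\Xi|3-\rho^2|)^2}\leq\frac{4}{L|\xi_1|}.
\]
The variable $\xi_2$ lies in an interval of length $2\min(2K,|\xi_1|)$, and this length is at most $4K|\xi_1|/N$ (also when $N=1$). Thus $\int(L+|\Omega|)^{-2}d\zeta_2\les K/(LN)$, uniformly in $\zeta_1$. By Cauchy--Schwarz, Region 1 contributes at most a constant times
\[
N\Big(\int_{\Gamma_{N,K}}\frac{g_1(\zeta_1)^2}{(L+|\Omega|)^2}\Big)^{1/2}\Big(\int_\Gamma g_2(\zeta_2)^2g_3(\zeta_3)^2\Big)^{1/2}\les N\Big(\frac K{LN}\Big)^{1/2}=K^{-1/2}.
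\]

\emph{Region 2: $K\geq2$ and $|\Omega|<L/2$.} Now $N^2K/2\leq\Xi\leq8N^2K$, so
\begin{equation}\label{eq:region2}
|3-\rho^2|\leq K/N\leq1,\qquad\frac{\nu}{\nu+|\Omega|}\les\frac1{1+NK|3-\rho^2|}.
\end{equation}
Define $a,b,c$ by $a-b=\xi_1$, $b-c=\xi_2$ and $\rho(a+b)=\mu_1/\xi_1$. Then $c-a=\xi_3$, and the definition of $\rho$ gives $\rho(b+c)=\mu_2/\xi_2$. In terms of $\gamma(a)=(a,\rho a^2)$, this says that
\[
\zeta_1=\gamma(a)-\gamma(b),\qquad\zeta_2=\gamma(b)-\gamma(c),\qquad\zeta_3=\gamma(c)-\gamma(a).
\]
For fixed $\rho\neq0$, the map $(a,b)\mapsto\gamma(a)-\gamma(b)$ is a bijection from $\{a\neq b\}$ onto $\{\xi\neq0\}$ with Jacobian $2\rho(a-b)$. So the functions
\[
G_j(a,b)=|2\rho(a-b)|^{1/2}g_j(\gamma(a)-\gamma(b))
\]
have norm $1$ in $L^2(\R^2)$, and \eqref{eq:res} becomes $d\zeta_1d\zeta_2=2|\rho|\,\Xi\,da\,db\,dc\,d\rho$. It follows that
\[
g_1(\zeta_1)g_2(\zeta_2)g_3(\zeta_3)\,d\zeta_1d\zeta_2=\Big(\frac{\Xi}{2|\rho|}\Big)^{1/2}G_1(a,b)G_2(b,c)G_3(c,a)\,da\,db\,dc\,d\rho.
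\]
Cauchy--Schwarz in $b$ and then in $(a,c)$ gives $\int G_1(a,b)G_2(b,c)G_3(c,a)\,da\,db\,dc\leq1$ for each $\rho$. By \eqref{eq:region2} we have $|\rho|\geq1$, and Region 2 contributes at most a constant times
\[
NK^{1/2}\int_{|3-\rho^2|\leq K/N}\frac{d\rho}{1+NK|3-\rho^2|}\les K^{-1/2}\log(1+K^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trilinear}]
By symmetry it suffices to integrate over the union of the sets $\Gamma_{N,K}$. On $\Gamma_{N,K}$, both $\zeta_1$ and $\zeta_2$ belong to $E_N=\{N/2\leq\jb\xi\leq2N\}$. Lemma \ref{lem:dyadic} therefore gives the bound
\[
\sum_KK^{-\delta}\log(2K)\sum_N\norm{\wh{f_1}}_{L^2(E_N)}\norm{\wh{f_2}}_{L^2(E_N)}\norm{\wh{f_3}}_{L^2},
\]
and we conclude by Cauchy--Schwarz in $N$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}

We begin with the linear estimates and a standard product estimate.

\begin{proposition}\label{prop:linear}
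(a) If $0<\theta\leq1/2$, then $\norm{W(t)P_{\leq N}f}_{L^\infty}\les_\theta N^{3\theta}|t|^{\theta-1}\norm{f}_{L^1}$.

(b) If $I$ is an interval of length at most $1$, $t_0\in I$ and $u=\Pi_Nu$, then
\[
\norm{u}_{L^2_IL^\infty}\les N^\delta\big(\norm{u(t_0)}_{L^2}+\norm{\cL u}_{L^1_IL^2}\big).
\]

(c) If $T\in(0,1]$, then $\norm{P_Nu}_{L^2_TL^\infty}\les N^{-\delta}\norm{u}_{Z^s(T)}$, and hence $\norm{u}_{L^2_TL^\infty}\les\norm{u}_{Z^s(T)}$.
\end{proposition}

\begin{proof}
(a) Let $\chi(\xi)=\eta_0(\xi)-\eta_0(2\xi)$ and $k\in\Z$. After evaluating the Gaussian integral in $\mu$, the kernel of $W(t)\chi(2^{-k}D_x)$ is a constant multiple of
\[
|t|^{-1/2}\int_\R e^{i(t\xi^3+x\xi-y^2\xi/(4t))}e^{i\frac\pi4\operatorname{sgn}(t\xi)}|\xi|^{1/2}\chi(2^{-k}\xi)\,d\xi.
\]
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that $|\int e^{i\Phi}\psi|\les\alpha^{-1/2}\norm{\psi'}_{L^1}$ if $\psi\in C_c^\infty$ is supported in an interval on which the smooth real phase satisfies $|\Phi''|\geq\alpha$. Applied on each half-line, it bounds the last integral by $C|t|^{-1/2}$. The trivial bound is $C2^{3k/2}$. So the kernel is $O(2^{3k\theta}|t|^{\theta-1})$, and we sum over $2^k\leq N$.

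(b) Take $\theta=2\delta/3$. Since $|t|^{\theta-1}$ is locally integrable, (a), Young's inequality in $t$ and the $TT^*$ argument give $\norm{W(t)P_{\leq N}f}_{L^2_{[-1,1]}L^\infty}\les N^\delta\norm{f}_{L^2}$. Now use Duhamel's formula and Minkowski's inequality.

(c) Cut $[0,T]$ into $N$ equal intervals. On each of them apply (b) to $P_Nu$, together with $\norm{\cdot}_{L^1_I}\leq N^{-1/2}\norm{\cdot}_{L^2_I}$. Summing the squares, we get
\[
\norm{P_Nu}_{L^2_TL^\infty}\les N^\delta\big(N^{1/2}\norm{P_Nu}_{L^\infty_TL^2}+N^{-1/2}\norm{P_N\cL u}_{L^2_TL^2}\big)\les N^{\frac12+\delta-s}\norm{u}_{Z^s(T)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:product}
If $m\in\cW_\sigma$, then $\norm{f^2}_{H_m}\les_\sigma\norm{f}_{L^\infty}\norm{f}_{H_m}$.
\end{lemma}

\begin{proof}
In the telescoping sum $f^2=\sum_NP_Nf\cdot(P_{\leq N}f+P_{\leq N/2}f)$, the term of index $N$ has Fourier support in $|\xi|\leq4N$. For $M\leq8N$ we have $m(M)\les_\sigma(M/N)^sm(N)$. Therefore
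\[
m(M)\norm{P_M(f^2)}_{L^2}\les_\sigma\norm{f}_{L^\infty}\sum_{N\geq M/8}(M/N)^sm(N)\norm{P_Nf}_{L^2},
\]
and Young's inequality in $\ell^2$ gives the claim.
\end{proof}

Solutions will be constructed from the truncated equation
\begin{equation}\label{eq:trunc}
\cL u+\Pi_n\partial_x(u^2)/2=0,\qquad u=\Pi_nu.
\end{equation}
The theorem follows from the next two propositions. In both, all functions are real, $T\in(0,1]$, and the constants do not depend on $T$ or $n$.

\begin{proposition}\label{prop:energy}
Let $u$ solve \eqref{eq:trunc} with $\norm{u}_{Z^s(T)}\leq1$. Then for every $m\in\cW_\sigma$,
\[
\norm{u}_{L^\infty_TH_m}^2\leq\norm{u(0)}_{H_m}^2+C_\sigma\norm{u}_{Z^s(T)}\norm{u}_{L^\infty_TH_m}^2.
\]
\end{proposition}

\begin{proposition}\label{prop:energydiff}
There is $\eps_0>0$ such that, if $\norm{w}_{Z^s(T)}\leq\eps_0$ and $v\in C([0,T]:L^2)$ solves
\begin{equation}\label{eq:lin}
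\cL v+\partial_x(wv)=F\in L^2_TH^{-1/2,0},
\end{equation}
then $\norm{v}_{L^\infty_TH^{-1/2,0}}\les\norm{v(0)}_{H^{-1/2,0}}+\norm{F}_{L^2_TH^{-1/2,0}}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By the symmetry $(x,t)\to(-x,-t)$, we only consider $t\geq0$.

\emph{Step 1: uniqueness.} Let $u_1,u_2$ be solutions of \eqref{eq:kpI} with the same data in
\[
Y(T)=C([0,T]:H^{s,0})\cap L^2_TL^\infty.
\]
Then $v=u_1-u_2$ solves \eqref{eq:lin} with $w=(u_1+u_2)/2$ and $F=0$, and $\cL w\in L^2_TH^{s-1,0}$ by Lemma \ref{lem:product}. For $0<\lambda\leq1$ and $\tau\geq0$, the scaling \eqref{eq:scaling} satisfies
\begin{equation}\label{eq:scalenorm}
\lambda^{1/2+\tau}\norm{f}_{H^{\tau,0}}\leq\norm{f_\lambda}_{H^{\tau,0}}\leq\lambda^{1/2}\norm{f}_{H^{\tau,0}}.
\end{equation}
So we may assume that $\norm{w}_{L^\infty H^{s,0}}\leq\eps_0/2$. Cut the time interval into finitely many pieces of length at most $1$ on which $\norm{\cL w}_{L^2H^{s-1,0}}\leq\eps_0/2$. Proposition \ref{prop:energydiff}, applied on each piece in turn, gives $v=0$.

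Moreover, every solution $u\in C([0,T]:H^{\infty,0})$ with $T\leq1$ belongs to $Y(T)$. Indeed, $W(t)\phi\in L^2_TL^\infty$ by Proposition \ref{prop:linear}(c), and part (a) with $\theta=1/2$ bounds the $L^\infty$ norm of the Duhamel term by a constant times
\[
\sum_NN^{3/2}\int_0^t|t-t'|^{-1/2}\norm{P_N\partial_x(u^2)(t')}_{L^1}\,dt'\les\sum_NN^{-1/2}\norm{u}_{L^\infty_TH^{3,0}}^2<\infty.
\]

\emph{Step 2: uniform bounds for small data.} Fix $\sigma\geq s+1$ and let $\phi\in B_{\eps_\sigma}$, where $\eps_\sigma>0$ is small. We have
\[
\norm{\Pi_n\partial_x(uv)}_{L^1_TL^2}\leq nT^{1/2}\norm{u}_{L^2_TL^\infty}\norm{v}_{L^\infty_TL^2}.
\]
By Proposition \ref{prop:linear}(b), the contraction principle in $C([0,T]:\Pi_nL^2)\cap L^2_TL^\infty$ thus gives a solution $u_n$ of \eqref{eq:trunc} with data $\Pi_n\phi$, for a time depending only on $n$ and $\norm{\phi}_{L^2}$. Its $L^2$ norm is conserved because $\int u_n\partial_x(u_n^2)=0$, so it extends to $[0,1]$.

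The function $z(T)=\norm{u_n}_{Z^s(T)}$ is continuous, and $z(0+)\leq\eps_\sigma$. As long as $z\leq1$, Proposition \ref{prop:energy}, Lemma \ref{lem:product} and Proposition \ref{prop:linear}(c) give $z\leq\eps_\sigma+Cz^{3/2}+Cz^2$. For $\eps_\sigma$ small enough, a continuity argument and another application of Proposition \ref{prop:energy} yield
\begin{equation}\label{eq:uniform}
\norm{u_n}_{Z^s(1)}\leq2\eps_\sigma\leq\min(1,\eps_0),\qquad\norm{u_n}_{L^\infty_1H_m}\leq2\norm{\phi}_{H_m}\quad\text{for all }m\in\cW_\sigma.
\end{equation}

\emph{Step 3: existence and continuity for small data.} Let $\mathcal C\subset B_{\eps_\sigma}$ be compact in $H^{s,0}$. Choose $N_1<N_2<\cdots$ such that $\norm{(1-\Pi_{N_j})\phi}_{H^{s,0}}\leq4^{-j}$ for all $\phi\in\mathcal C$, and put
\[
\beta(\xi)=\prod_{j\geq1}\min(2,\jb{\xi/N_j}),\qquad m(\xi)=\jb\xi^s\beta(\xi).
\]
Then $m\in\cW_{s+1}$, and $\beta(\xi)$ increases to $\infty$ with $|\xi|$. Since $\beta\leq2^j$ for $|\xi|\leq N_{j+1}$, we have $\norm{\phi}_{H_m}\leq2$ on $\mathcal C$.

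Let $\phi,\tilde\phi\in\mathcal C$ and $n\leq n'$, and let $u_n,\tilde u_{n'}$ be the corresponding solutions from Step 2. Their difference solves \eqref{eq:lin} with
\[
w=(u_n+\tilde u_{n'})/2,\qquad F=(1-\Pi_n)\partial_x(u_n^2)/2-(1-\Pi_{n'})\partial_x(\tilde u_{n'}^2)/2.
\]
By Lemma \ref{lem:product}, Proposition \ref{prop:linear}(c) and \eqref{eq:uniform}, $\norm{F}_{L^2_1H^{-1/2,0}}\les n^{1/2-s}$. We use Proposition \ref{prop:energydiff} for the frequencies $|\xi|\leq N$ and \eqref{eq:uniform} for the others. For every $N$, this gives
\begin{equation}\label{eq:cauchy}
\norm{u_n-\tilde u_{n'}}_{L^\infty_1H^{s,0}}\les N^{s+1/2}\big(\norm{\phi-\tilde\phi}_{H^{-1/2,0}}+n^{1/2-s}\big)+\beta(N)^{-1}.
\end{equation}
Taking $\tilde\phi=\phi$, we see that $u_n$ converges in $C([0,1]:H^{s,0})$. The limit $u$ solves \eqref{eq:kpI}, since $u_n^2\to u^2$ in $C([0,1]:L^1)$. By Fatou's lemma, $u$ lies in $Y(1)$ and obeys the second bound in \eqref{eq:uniform}. Letting $n\to\infty$ in \eqref{eq:cauchy} shows that $\phi\mapsto u$ is continuous on every compact subset of $B_{\eps_\sigma}$, and therefore on $B_{\eps_\sigma}$.

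\emph{Step 4: large data.} Put $\lambda=\min(1,\eps_\sigma^2/r^2)$ and $T_\sigma(r)=\lambda^3$. By \eqref{eq:scalenorm} and Step 3, each $\phi\in B_r$ has a solution $u\in Y(T_\sigma(r))$. It depends continuously on $\phi$ in $C([0,T_\sigma(r)]:H^{s,0})$, and
\begin{equation}\label{eq:large}
\norm{u(t)}_{H^{\tau,0}}\leq2\lambda^{-\tau}\norm{\phi}_{H^{\tau,0}},\qquad0\leq t\leq T_\sigma(r),\quad s\leq\tau\leq\sigma.
\end{equation}
We take $T=T_{s+1}(r)$. Then $u(t)\in B_{r'}$ on $[0,T]$, where $r'$ depends only on $s$ and $r$. Given $\sigma>s+1$, we solve again from each multiple of $T_\sigma(r')$ in $[0,T]$. By Step 1 these solutions coincide with $u$, so finitely many applications of \eqref{eq:large} prove \eqref{eq:persist}. If $\phi\in H^{\infty,0}$, then $u\in C([0,T]:H^{\infty,0})$ by \eqref{eq:persist} and interpolation. This proves (a). Part (b) follows because $B_r\cap H^{\infty,0}$ is dense in $B_r$.
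\end{proof}

We turn to the two propositions. Both rely on the following integration by parts.

\begin{lemma}\label{lem:3linear}
Let $q:\R\to\R$ be continuous. Put $p=q(\xi_1)+q(\xi_2)+q(\xi_3)$, $Q=q(D_x)$ and
\[
\Lambda(u_1,u_2,u_3)=\int_{\R^2}\big[(Qu_1)u_2u_3+u_1(Qu_2)u_3+u_1u_2(Qu_3)\big]\,dxdy.
\]
If $u_j=\Pi_nu_j\in Z^s(T)$ for some $n$, then for $0\leq t\leq T$, with an absolute constant,
\begin{multline*}
\Big|\int_0^t\Lambda(u_1,u_2,u_3)\,dt'\Big|\les\sup_{[0,T]}J_p(u_1,u_2,u_3)\\
+\int_0^T\big[J_{p/\nu}(\cL u_1,u_2,u_3)+J_{p/\nu}(u_1,\cL u_2,u_3)+J_{p/\nu}(u_1,u_2,\cL u_3)\big]\,dt'.
\end{multline*}
\end{lemma}

\begin{proof}
Truncating each $\wh{u_j}$ to $|\mu|\leq R$ does not increase the right side. By Proposition \ref{prop:linear}(b), the truncations converge to $u_j$ in $L^\infty_TL^2\cap L^2_TL^\infty$ as $R\to\infty$, so the left side converges. We may thus assume that the $\wh{u_j}$ have compact support. Then $\Lambda=(2\pi)^{-4}\int_\Gamma pU$, where $U=\prod_j\wh{u_j}(\zeta_j)$.

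Let $V$ be the sum of the three products obtained from $U$ by replacing one $u_j$ with $\cL u_j$. Then $\partial_tU=i\Omega U+V$, or equivalently
\[
U=\frac{\partial_tU+\nu U-V}{\nu+i\Omega}.
\]
Since $\nu\geq1$, it follows that almost everywhere on $\Gamma$
\[
\Big|\int_0^tU\,dt'\Big|\les\frac{\nu}{\nu+|\Omega|}\Big(|U(t)|+|U(0)|+\int_0^T\big(|U|+\nu^{-1}|V|\big)\,dt'\Big).
\]
Multiply by $|p|$ and integrate over $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Take $q(\xi)=\xi m(\xi)^2$. Since $\Pi_nu=u$,
\[
\frac d{dt}\norm{u}_{H_m}^2=\int_{\R^2}u^2\,\partial_xm(D_x)^2u\,dxdy=\frac i3\Lambda(u,u,u).
\]
The function $q$ is odd and $|q'|\leq(1+2\sigma)m^2$. Where $|\xi_1|\geq|\xi_2|\geq|\xi_3|$ we have $m(\xi_1)\leq2^\sigma m(\xi_2)$, and so
\[
|p|\leq|q(\xi_1)-q(-\xi_2)|+|q(\xi_3)|\les_\sigma|\xi_3|\,m(\xi_1)^2\les_\sigma\kappa^{1/2-\delta}m(\xi_1)m(\xi_2)\jb{\xi_3}^s.
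\]
The other orderings are symmetric. Hence Proposition \ref{prop:trilinear} gives, for any $f$,
\[
J_p(f,u,u)\les_\sigma\norm{f}_{H^{s,0}}\norm{u}_{H_m}^2+\norm{f}_{H_m}\norm{u}_{H^{s,0}}\norm{u}_{H_m}.
\]
We use this with $f=u$ and with $f=u^2$. As $|\wh{\cL u}|\leq|\xi||\wh{u^2}|$, Lemma \ref{lem:product} yields
\begin{align*}
J_p(u,u,u)&\les_\sigma\norm{u}_{H^{s,0}}\norm{u}_{H_m}^2,\\
J_{p/\nu}(\cL u,u,u)\leq J_p(u^2,u,u)&\les_\sigma\norm{u}_{L^\infty}\norm{u}_{H^{s,0}}\norm{u}_{H_m}^2.
\end{align*}
By Proposition \ref{prop:linear}(c), $\norm{u}_{L^1_TL^\infty}\les1$. The claim now follows from Lemma \ref{lem:3linear}.
\end{proof}

For differences there is one more difficulty. When two high frequencies produce a low one, $\cL v$ is not controlled by the $H^{-1/2,0}$ norm of $v$. We therefore apply Lemma \ref{lem:3linear} to a time average of $v$, and estimate the remainder by H\"older's inequality.

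\begin{proof}[Proof of Proposition \ref{prop:energydiff}]
Let $\eps=\norm{w}_{Z^s(T)}$ and $X=H^{-1/2,0}$. Let $\cH=\partial_x\jb{D_x}^{-1}$, whose symbol is $ih(\xi)$ with $h(\xi)=\xi/\jb\xi$. For $f=\Pi_Nf\in C([0,T]:L^2)$ we have $\norm{f}_{L^2}\leq N^{1/2}\norm{f}_X$, and we define
\[
[f]_N=\norm{f}_{L^\infty_TX}+\inf_{a=\Pi_Na\in Z^s(T)}\Big(\norm{a}_{L^\infty_TX}+N^{-1}\norm{\cL a}_{L^2_TX}+N\norm{f-a}_{L^2_TX}\Big).
\]
This is a norm, and it is not increased by $\cH$ or by any $\Pi_M$.

\emph{Step 1: a trilinear bound.} We claim that if $f=\Pi_{4N}f$, $g=\Pi_{4N}g$ and $0\leq t\leq T$, then
\begin{equation}\label{eq:claim}
\Big|\int_0^t\!\!\int_{\R^2}P_Nw\cdot fg\Big|\les\eps N^{-\delta}[f]_{4N}[g]_{4N}.
\end{equation}
Normalize $[f]_{4N}=[g]_{4N}=1$, and let $a$ and $\tilde a$ attain the two infima up to a factor $2$. Write
\[
fg=a\tilde a+(f-a)g+a(g-\tilde a).
\]
The differences $f-a$ and $g-\tilde a$ are $O(N^{-1/2})$ in $L^2_TL^2$, while $g$ and $a$ are $O(N^{1/2})$ in $L^\infty_TL^2$. So the last two terms contribute $O(\norm{P_Nw}_{L^2_TL^\infty})$, which is $O(\eps N^{-\delta})$ by Proposition \ref{prop:linear}(c).

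To $P_Nw\cdot a\tilde a$ we apply Lemma \ref{lem:3linear} with $q=1/3$, so that $p=1$. On the Fourier supports $N/2\leq\jb{\xi_1}\leq\nu\leq4N$, and hence
\[
\jb{\xi_2}\jb{\xi_3}\leq\nu^2\kappa/\jb{\xi_1}\les N^{1+2\delta}\kappa^{1-2\delta}.
\]
For functions with these supports we thus have $J_{1/\nu}\les N^{-1}J_1$ and, by Proposition \ref{prop:trilinear},
\[
J_1(f_1,f_2,f_3)\les N^{1/2+\delta}\norm{f_1}_{L^2}\norm{f_2}_X\norm{f_3}_X.
\]
Since $\norm{P_Nw}_{L^\infty_TL^2}+N^{-1}\norm{\cL P_Nw}_{L^2_TL^2}\les\eps N^{-s}$, the term $a\tilde a$ contributes $O(\eps N^{1/2+\delta-s})$. This proves \eqref{eq:claim}.

\emph{Step 2: time averages.} Set
\[
a_N(t)=N^2\int_0^te^{-N^2(t-t')}W(t-t')\Pi_Nv(t')\,dt',\qquad b_N=\Pi_Nv-a_N.
\]
Then $\cL a_N=N^2b_N$ and $\norm{a_N}_{L^\infty_TX}\leq\norm{v}_{L^\infty_TX}$, and likewise with $L^2$ in place of $X$. The energy identity in $X$ for the equation $\cL b_N+N^2b_N=\Pi_N\cL v$ reads
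\begin{equation}\label{eq:bN}
\tfrac12\norm{b_N(T)}_X^2+N^2\norm{b_N}_{L^2_TX}^2=\tfrac12\norm{\Pi_Nv(0)}_X^2+\int_0^T(F,b_N)_X+\int_0^T\!\!\int_{\R^2}wv\,\cH b_N.
\end{equation}
Its right side is bounded uniformly in $N$, because $v\in L^\infty_TL^2$ and $w\in L^2_TL^\infty$. Therefore
\[
A=\norm{v}_{L^\infty_TX}+\sup_NN\norm{b_N}_{L^2_TX}
\]
is finite. Choosing $a=a_N$ in the infimum gives $[\Pi_Nv]_N\les A$, and also $[a_N]_M\les A$ for $M\geq N$. Since $b_N=\Pi_N(\Pi_Mv)-a_N$ for such $M$, we obtain
\begin{equation}\label{eq:A}
[\Pi_Mv]_M+[b_N]_M\les A\qquad\text{for all }M\geq N.
\end{equation}

\emph{Step 3: the estimate for $b_N$.} By the Fourier supports, the last term of \eqref{eq:bN} equals
\[
\int_0^T\!\!\int_{\R^2}P_{\leq N}w\cdot\Pi_{4N}v\cdot\cH b_N+\sum_{M>N}\int_0^T\!\!\int_{\R^2}P_Mw\cdot\Pi_{4M}v\cdot\cH b_N.
\]
The first integral is bounded by
\[
\norm{P_{\leq N}w}_{L^2_TL^\infty}\norm{\Pi_{4N}v}_{L^\infty_TL^2}\norm{b_N}_{L^2_TL^2}\les\eps\cdot N^{1/2}A\cdot N^{-1/2}A.
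\]
The sum is $O(\eps A^2)$ by \eqref{eq:claim} and \eqref{eq:A}. Thus, uniformly in $N$,
\begin{equation}\label{eq:bNbound}
N^2\norm{b_N}_{L^2_TX}^2\les\norm{v(0)}_X^2+A\norm{F}_{L^2_TX}+\eps A^2.
\end{equation}

\emph{Step 4: the estimate for $v$.} Letting $M\to\infty$ in the energy identity for $\Pi_Mv$, we get
\begin{equation}\label{eq:v}
\tfrac12\norm{v(t)}_X^2=\tfrac12\norm{v(0)}_X^2+\int_0^t(F,v)_X+\sum_N\int_0^t\!\!\int_{\R^2}P_Nw\cdot v\,\cH v.
\end{equation}
The symmetrized symbol of the quadratic expression $v\,\cH v$ is $\frac i2(h(\xi_2)+h(\xi_3))$. It vanishes if $\xi_2$ and $\xi_3$ have opposite signs and both have modulus at least $1$. In all other cases $|\xi_2|,|\xi_3|\leq|\xi_2+\xi_3|+1$. In the term of index $N$ we have $|\xi_2+\xi_3|\leq2N$, so both copies of $v$ may be replaced by $\Pi_{4N}v$. By \eqref{eq:claim} and \eqref{eq:A}, the sum in \eqref{eq:v} is $O(\eps A^2)$. Together with \eqref{eq:bNbound}, this gives
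\[
A^2\les\norm{v(0)}_X^2+A\norm{F}_{L^2_TX}+\eps A^2.
\]
Since $A$ is finite, we conclude that $A\les\norm{v(0)}_X+\norm{F}_{L^2_TX}$ if $\eps_0$ is small enough.
\end{proof}

\begin{remark}
The proof shows that for every $\phi\in B_r$, the function $S_T(\phi)$ is the only solution of \eqref{eq:kpI} in $C([0,T]:H^{s,0})\cap L^2_TL^\infty$. By \cite[Proposition 3.1]{GMo}, any solution in $L^\infty_TH^{s,0}$ with $s>2/3$ and $T<2$ belongs to $L^2_TL^\infty$. For $s>2/3$, uniqueness therefore holds in all of $C([0,T]:H^{s,0})$.
\end{remark}

\end{document}
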